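\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\def\cC{\mathcal C}\def\cF{\mathcal F}\def\cH{\mathcal H}\def\cI{\mathcal I}
\def\cW{\mathcal W}\def\cX{\mathcal X}\def\cY{\mathcal Y}
\def\bb{\mathbf b}\def\bc{\mathbf c}\def\bp{\mathbf p}\def\br{\mathbf r}
\def\bu{\mathbf u}\def\bv{\mathbf v}\def\bw{\mathbf w}
\def\bx{\mathbf x}\def\by{\mathbf y}\def\bz{\mathbf z}
\def\bI{\mathbf I}\def\bzero{\mathbf 0}\def\bone{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Dual Bounded Generation: Short Proofs for Supermodular, Polynomial and Conic Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

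\begin{document}
\maketitle

\begin{abstract}
The maximal integer solutions of a monotone inequality can be listed in incremental quasi-polynomial time if few minimal infeasible vectors are met along the way. Elbassioni (2024) bounded the number of these vectors for supermodular, polynomial, second-order cone and semidefinite inequalities. We give short, self-contained proofs of his theorems, using one induction and two injections. Proper mappings into trees, weighted intersection inequalities and cell counts for arrangements of algebraic surfaces are no longer needed. In each of the four settings, the simpler argument also gives additional information or a better bound.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\cC=\{\bx\in\ZZ^n\mid\bzero\le\bx\le\bc\}$ be an integer box, let $f:\cC\to\RR_+$ be monotone (non-decreasing), and consider the inequality
\begin{equation}\label{mon}
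f(\bx)\le t,\qquad \bx\in\cC.
\end{equation}
Write $\cF$ for its set of maximal feasible vectors, and put $R:=f(\bc)$. For $\cY\subseteq\cC$, let $\cI(\cY)$ consist of the minimal vectors of $\cC$ that lie below no member of $\cY$. Throughout, $\cY$ is a non-empty set of feasible vectors, and
\[
m:=|\cY|,\qquad \cX:=\cI(\cY)\cap\cI(\cF)=\{\bx\in\cI(\cY)\mid \bx\text{ is infeasible}\}.
\]
The interest in $\cX$ is algorithmic. If $|\cX|$ is quasi-polynomial in $m$ and the input size for all $\cY\subseteq\cF$, then $\cF$ can be generated in incremental quasi-polynomial time by dualization~\cite{BEGKM02,FK96}.

Building on results for linear~\cite{BEGKM02}, polymatroid~\cite{BEGK03} and transversal~\cite{BGKM01,BGKM04} inequalities, Elbassioni~\cite{E24} obtained the following bounds. We write $\Phi_d(N):=\sum_{i=0}^d\binom Ni$, and logarithms are binary.

\begin{itemize}
\item[(B1)] Let $f$ be \emph{supermodular}, that is, $f(\bu\vee\bv)+f(\bu\wedge\bv)\ge f(\bu)+f(\bv)$, where $\vee$ and $\wedge$ are the component-wise maximum and minimum. Its \emph{traction} $\tau$ is the least positive increase of $f$ under a unit step in one coordinate. Then $|\cX|\le m^{o(\log\frac{R-t}{\tau})}$ for $m\ge2$. The proof gives this in the form $2\big(\frac{2(R-t)}{\tau}+1\big)^{o(\log m)}$. It rests on a lemma of~\cite{BEGK03} that constructs large binary trees with proper mappings.

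\item[(B2)] Let $t$ be an integer, and let
\begin{equation}\label{sep}
f(\bx)=\sum_{H\in\cH}a_H\prod_{j\in H}f_j^H(x_j),
\end{equation}
where $\cH$ is a multiset of subsets of $[n]:=\{1,\ldots,n\}$, $a_H\in\ZZ_+$, and the $f_j^H$ are monotone with values in $\ZZ_+$. Then $|\cX|\le(R-t)m$. If moreover $f_j^H(0)=0$ and $f_j^H(1)\ge1$ for all $j\in H\in\cH$, then $|\cX|\le\big(|\cH|+(1+\rho n)tm\big)m$, where $\rho$ is the largest ratio $f_j^H(a+1)/f_j^H(a)$ with $1\le a<c_j$. The proofs use M\"obius inversion and two weighted intersection inequalities.

\item[(B3)] For a monotone second-order cone (SOC) inequality with $d$ rows, $|\cX|\le\Phi_d\big(\binom n2\big)nm$. The proof combines a bound for $2$-monotonic systems with a count of the cells of a hyperplane arrangement.

\item[(B4)] For a monotone positive semidefinite (PSD) inequality with right-hand side of rank $d$, $|\cX|\le\Psi_{d,2}\big(\binom n2\big)nm=O(n)^{2d+1}m$, where $\Psi_{d,2}(N):=2\cdot4^d\sum_{i=0}^d2^i\binom{4N+1}{i}$. Here the proof also needs a reduction to normal form and the bound from real algebraic geometry on arrangements of surfaces.
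\end{itemize}

The $o(\cdot)$ in (B1) needs a word of explanation. It is inherited from~\cite{BEGK03}, whose inequality for set functions has the exponent $(\log m)/\gamma(n,m)$, with $\gamma(n,m)$ the positive root of
\begin{equation}\label{gamma}
2^{\gamma}\big(n^{\gamma/\log m}-1\big)=1.
\end{equation}
This exponent is $o(\log m)$ when $\log n=o(\log m)$, and we prove (B1) in this sense. Read uniformly in $n$, the $o(\cdot)$ would be false (Proposition~\ref{p:example}). The correct uniform statement has $O(\cdot)$ in its place, and we prove that too.

\paragraph{Main results.} We derive (B1)--(B4) from first principles, in the following forms.
\begin{itemize}
\item[(B1$'$)] With $K:=\max\{1,2(R-t)/\tau\}$, we have $|\cX|\le K^{(\log m)/\gamma(n+1,m)}$ and also $|\cX|\le K^{1+\log m}$. Both come from one induction over sub-boxes (Section~\ref{sec:super}).
\item[(B2$'$)] We have $|\cX|\le(R-t)m$, and under the additional hypothesis $|\cX|\le|\cH|+tm(n+m-1)$, with no dependence on $\rho$. Both come from one count of permutations (Section~\ref{sec:poly}).
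\item[(B3$'$)] For an SOC inequality, $|\cX|\le\Phi_{\min\{d+1,2d-1\}}(n-1)\,nm\le n^{d+2}m$. We describe each member of $\cX$ by one member of $\cY$ and a few indices (Section~\ref{sec:soc}).
\item[(B4$'$)] For a PSD inequality, the same description gives $|\cX|\le\Phi_{2d-1}(n-1)\,nm\le n^{2d}m$ (Section~\ref{sec:psd}).
\end{itemize}
These cover all five theorems of~\cite{E24}. That paper also applies (B1) to products of affine functions, an application that we do not revisit.

Since the members of $\cY$ need not be maximal, a bound for a system of inequalities follows by adding the bounds for the single inequalities. We may always assume $\cX\ne\emptyset$. Let $\bone^j$ be the $j$th unit vector, let $\supp(\bx):=\{j\mid x_j>0\}$, and let $\bz[j\gets a]$ be $\bz$ with its $j$th entry replaced by $a$. By the definition of $\cI(\cY)$, the set $\cX$ is an antichain with the following property.
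\begin{itemize}
\item[(P)] Every vector of $\cC$ strictly below some $\bx\in\cX$ lies below a member of $\cY$. In particular, for each $j\in\supp(\bx)$ there is a $\by\in\cY$ with $\bx-\bone^j\le\by$. As $\bx\not\le\by$, necessarily $y_j=x_j-1$.
\end{itemize}

\section{Some Applications}

\paragraph{Polynomials of high degree.} For a polynomial with non-negative integer coefficients and individual degrees at most $d$, the parameter $\rho$ can be as large as $2^d$. By (B2$'$), the family $\cF$ can be generated in incremental quasi-polynomial time whenever $t$ is quasi-polynomially bounded, whatever the degrees are.

\paragraph{Knapsacks and quantum covers.} In~\cite{E24}, chance-constrained knapsack inequalities with covariance of completely positive rank $d$ are modelled as SOC inequalities, and covers of $d$-dimensional quantum hypergraphs as Hermitian PSD inequalities. Our results lower the exponent of $n$ in the dual bound from $2d+1$ to $d+2$ for the former, and from $4d+1$ to $2d$ for the latter.

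\section{Supermodular Inequalities}\label{sec:super}

\begin{theorem}\label{t:super}
Let $f$ in~\eqref{mon} be monotone and supermodular with traction $\tau$, and let $K:=\max\{1,2(R-t)/\tau\}$. Then $|\cX|\le K^q$ for each of the exponents
\[
\text{\rm(i)}\quad q=1+\log m,\qquad\qquad\text{\rm(ii)}\quad q=\frac{\log m}{\gamma(n+1,m)}\quad(m\ge2).
\]
\end{theorem}

Put $g(\bz):=2(f(\bz)-t)/\tau$. Define $h(\bz):=0$ if $\bz$ is feasible, and $h(\bz):=\max\{1,g(\bz)\}$ otherwise. The function $h$ is monotone, and $h(\bc)\le K$.

\begin{lemma}\label{l:add}
If $\bu\wedge\bv$ is feasible, then $h(\bu\vee\bv)\ge h(\bu)+h(\bv)$.
\end{lemma}
\begin{proof}
By monotonicity and symmetry we may assume $f(\bu)\ge f(\bv)>t$. The difference $f(\bv)-f(\bu\wedge\bv)$ is at least $f(\bv)-t$. Being positive, it is also at least $\tau$. Supermodularity therefore gives $g(\bu\vee\bv)\ge g(\bu)+\max\{g(\bv),2\}$. If $g(\bv)\ge1$, the right side is at least $g(\bu)+g(\bv)=h(\bu)+h(\bv)$. Otherwise it equals $g(\bu)+2\ge h(\bu)+1=h(\bu)+h(\bv)$.
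\end{proof}

Superadditivity of this kind also drives the proof in~\cite{BEGK03}, and the scale $\tau/2$ is taken from~\cite{E24}. We use the lemma to count directly, by a case split in the spirit of~\cite{FK96} and of the halving algorithm~\cite{L88}.

\begin{proof}[Proof of Theorem~\ref{t:super}]
In case (i), put $\theta:=1/2$. In case (ii), put $\theta:=(n+1)^{-1/q}$, so that $1-\theta=((n+1)m)^{-1/q}$ by~\eqref{gamma}. Different indices $j$ in (P) require different vectors $\by$, so $|\supp(\bx)|\le\min\{m,n\}$ for $\bx\in\cX$. Hence, in both cases,
\begin{equation}\label{theta}
(|\supp(\bx)|+1)\,\theta^q\le1\qquad\text{for all }\bx\in\cX.
\end{equation}
Let $\cX(\bz):=\{\bx\in\cX\mid\bx\le\bz\}$. We prove $|\cX(\bz)|\le h(\bz)^q$ by induction on $\sum_jz_j$; the theorem is the case $\bz=\bc$. Write $\eta:=h(\bz)$. Since $h\ge1$ on infeasible vectors, we may assume $|\cX(\bz)|\ge2$, and then $\eta\ge1$.

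\smallskip\noindent
\emph{Case 1: some $\bx\in\cX(\bz)$ has $h(\bz[j\gets x_j-1])\le\theta\eta$ for all $j\in\supp(\bx)$.}
As $\cX$ is an antichain, every other member of $\cX(\bz)$ lies below one of the vectors $\bz[j\gets x_j-1]$. There is such a member, so $\theta\eta\ge1$. Induction and~\eqref{theta} give
\[
|\cX(\bz)|\le1+|\supp(\bx)|(\theta\eta)^q\le(|\supp(\bx)|+1)(\theta\eta)^q\le\eta^q.
\]

\noindent
\emph{Case 2: every $\bx\in\cX(\bz)$ has an index $j\in\supp(\bx)$ with $h(\bz[j\gets x_j-1])>\theta\eta$.}
For $\by\in\cY$ and $j\in[n]$, put $\bv^{\by,j}:=(\bz\wedge\by)[j\gets z_j]\le\bz$. Given $\bx$ and its index $j$, choose $\by$ by (P). Then $\bx\le\bv^{\by,j}$ and $\bv^{\by,j}\wedge\bz[j\gets x_j-1]\le\by$, so Lemma~\ref{l:add} yields $h(\bv^{\by,j})<(1-\theta)\eta$. By induction,
\[
|\cX(\bz)|\le\sum_{(\by,j):\ h(\bv^{\by,j})<(1-\theta)\eta}h(\bv^{\by,j})^q.
\]
In case (ii), the sum is at most $nm(1-\theta)^q\eta^q\le\eta^q$. In case (i), note that $(\bv^{\by,1}\vee\dots\vee\bv^{\by,j-1})\wedge\bv^{\by,j}=\bz\wedge\by$ is feasible for $2\le j\le n$. Repeated use of Lemma~\ref{l:add} gives $\sum_jh(\bv^{\by,j})\le\eta$ for each $\by$, so the sum is at most $m\eta\,(\eta/2)^{q-1}=\eta^q$.
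\end{proof}

\begin{remark}
If $\log(n+1)=o(\log m)$, then~\eqref{gamma} forces $\gamma(n+1,m)\to\infty$, and (ii) reads $|\cX|\le K^{o(\log m)}$, as in (B1). If $\cC=\{0,1\}^n$ with $n\ge2$, then $|\supp(\bx)|\le n-1$ in Case~1, and the proof works with $\gamma(n,m)$ itself.
\end{remark}

Without a restriction on $n$, the exponent in (i) is optimal up to a constant factor. This is shown by an example of the kind used in~\cite{BEGK03}, which we give in the appendix.

\begin{proposition}\label{p:example}
For every $k\ge3$ there is a monotone supermodular inequality with $(R-t)/\tau=2^k$ such that $\cY=\cF$ gives $k\le m\le k^3$ and $|\cX|=k^k\ge m^{\frac13\log\frac{R-t}{\tau}}$.
\end{proposition}

\section{Sums of Separable Functions and Polynomial Inequalities}\label{sec:poly}

\begin{theorem}\label{t:poly}
Let $f$ be of the form~\eqref{sep}, with $a_H\in\ZZ_+$ and monotone $\ZZ_+$-valued $f_j^H$, and let $t\le R$ be an integer.
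\begin{itemize}
\item[\rm(i)] We have $|\cX|\le(R-t)m$.
\item[\rm(ii)] If $f_j^H(0)=0$ and $f_j^H(1)\ge1$ for all $j\in H\in\cH$, then $|\cX|\le|\cH|+ntm+tm(m-1)$.
\end{itemize}
\end{theorem}

Since $\rho\ge1$, part (ii) implies the second bound in (B2).\footnote{If all variables occurring in $f$ are binary, so that $\rho$ is a maximum over the empty set, then the term $ntm$ does not arise in the proof.} Both parts need only the unweighted case of the intersection inequality, which goes back to~\cite{BGKM01,BGKM04} and is proved by induction in~\cite{E24}. We prove it by counting orderings, in the manner of Lubell~\cite{L66}.

\begin{lemma}\label{l:int}
Let $S_1,\dots,S_a$ and $T_1,\dots,T_m$, where $a,m\ge1$, be subsets of a finite set $U$, and let $t$ be an integer with $|S_i|>t\ge|T_l|$ for all $i,l$. If every $S_i\cap S_{i'}$ with $i\ne i'$ is contained in some $T_l$, then $a\le(|U|-t)m$.
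\end{lemma}
\begin{proof}
Shrink each $S_i$ to size $t+1$ and enlarge each $T_l$ to size $t$; the hypothesis is preserved. Fix a linear order on $U$. Given $i$ and an ordering of $S_i$, let $u_1,\dots,u_k,u$ be its shortest prefix that is contained in no $T_l$. Choose $l$ with $u_1,\dots,u_k\in T_l$, so that $u\notin T_l$. Order $T_l\cup\{u\}$ by writing this prefix first, and then the other $t-k$ elements of $T_l$ in the same relative order as the last $t-k$ elements of $S_i$.

From $u$ and the new ordering we recover the prefix. By hypothesis, the prefix lies in only one $S_i$. So we recover $i$, and then the ordering of $S_i$. Counting the triples formed by $l$, $u$ and the new ordering gives $a\,(t+1)!\le m\,(|U|-t)\,(t+1)!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:poly}]
Write $f_j^H(x_j)$ as a sum of indicators $[x_j\ge p]$, $0\le p\le c_j$, taking the $p$th one $f_j^H(p)-f_j^H(p-1)$ times, where $f_j^H(-1):=0$. Multiplying out~\eqref{sep}, we get a list $(\bp^u)_{u\in U}$ of vectors of $\cC$, with repetitions, such that
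\[
f(\bx)=|\phi(\bx)|,\qquad\text{where }\phi(\bx):=\{u\in U\mid\bp^u\le\bx\}.
\]
(The multiplicities are the M\"obius coefficients used in~\cite{E24}.) In particular $|U|=R$. For distinct $\bx,\bx'\in\cX$, property (P) gives a $\by\in\cY$ with $\phi(\bx)\cap\phi(\bx')=\phi(\bx\wedge\bx')\subseteq\phi(\by)$. Lemma~\ref{l:int} now gives (i).

For (ii), first consider the $\bx\in\cX$ that are not in the list. Every $\bp^u\le\bx$ is then strictly below $\bx$, so (P) gives $\phi(\bx)\subseteq U':=\bigcup_{\by\in\cY}\phi(\by)$. As $|U'|\le tm$, Lemma~\ref{l:int} applied within $U'$ shows that there are at most $(tm-t)m$ such $\bx$.

Now let $\bx\in\cX$ be in the list, arising from the term $H$. Since $f_j^H(0)=0$, its support is $H$. So at most $|\cH|$ such $\bx$ are binary. If instead $x_j\ge2$ for some $j$, choose $\by$ by (P). Since $f_j^H(1)>f_j^H(0)$, the vector $\bx[j\gets1]$ is also in the list, and it lies below $\by$. Thus $\bx=\bp^u[j\gets y_j+1]$ for some $u\in\phi(\by)$. There are at most $ntm$ such triples $(j,\by,u)$.
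\end{proof}

\section{Second-order Cone Inequalities}\label{sec:soc}

As in~\cite{E24}, we regard a conic inequality as an infinite system $\cW$ of linear inequalities $\bw^\top\bx\le\beta$ with $\bw\in\RR_+^n$. Say that a set $D\subseteq[n]$ \emph{spans} an index $k$ if
\[
w_k\le\sum_{i\in D}w_i\qquad\text{for all }(\bw,\beta)\in\cW.
\]
The next lemma does all the counting in this section and the following one. Its first step, lowering the lightest coordinate, is the classical one for threshold and regular functions~\cite{C87,BEGKM02}.

\begin{lemma}\label{l:code}
Let feasibility in $\cC$ be defined by $\cW$. Suppose that every subset $S$ of the support of a feasible vector contains a set of at most $s$ indices that spans all of $S$. Then $|\cX|\le\Phi_s(n-1)\,nm\le n^{s+1}m$.
\end{lemma}
\begin{proof}
Let $\bx\in\cX$ violate $(\bw,\beta)\in\cW$. Choose $j\in\supp(\bx)$ with $w_j$ smallest, and choose $\by$ by (P). Put $\br:=\by+\bone^j-\bx\ge\bzero$ and $S:=\supp(\br)\subseteq\supp(\by)\setminus\{j\}$. Since $\bw^\top\by\le\beta<\bw^\top\bx$,
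\begin{equation}\label{gap}
\sum_{i\in S}w_i\le\bw^\top\br<w_j\le w_k\qquad\text{for all }k\in\supp(\bx).
\end{equation}
Let $D\subseteq S$ span all of $S$, with $|D|\le s$. If $D$ spans an index $k$, then $x_k=0$ by~\eqref{gap}. If it does not, then $k\notin S$, so $x_k=(\by+\bone^j)_k$. Hence the triple $(\by,j,D)$, in which $D\subseteq[n]\setminus\{j\}$, determines $\bx$.
\end{proof}

\begin{theorem}\label{t:soc}
Consider the inequality $\|A\bx\|+\bb^\top\bx\le t$, where $A\in\RR_+^{d\times n}$, $d\ge1$, $\bb\in\RR^n_+$ and $\|\cdot\|$ is the Euclidean norm. Then $|\cX|\le\Phi_s(n-1)\,nm$ with $s=\min\{d+1,2d-1\}$.
\end{theorem}
\begin{proof}
As $A\bx\ge\bzero$, the inequality is equivalent to the system $(A^\top\bu+\bb)^\top\bx\le t$, where $\bu\in\RR^d_+$ and $\|\bu\|\le1$. Every weight vector here is a non-negative combination of $\bb$ and the $d$ rows of $A$. Given $S\ne\emptyset$, form $D$ by choosing, for each of these $d+1$ vectors, an index at which it is largest within $S$. Then $D$ spans all of $S$. For $d=1$ the inequality is linear, and one index of largest weight suffices. Apply Lemma~\ref{l:code}.
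\end{proof}

This implies (B3) for all $n$ and $d$, because
\begin{equation}\label{compare}
\Phi_{2d-1}(n-1)\le\Phi_d\Big(\tbinom n2\Big)\le\Psi_{d,2}\Big(\tbinom n2\Big).
\end{equation}
Indeed, if $\emptyset\ne D\subseteq[n-1]$ and $|D|\le2d-1$, then $D\cup\{n\}$ is the union of a non-empty family of at most $d$ pairs, and this family determines $D$. The second inequality holds term by term.

\section{Positive Semidefinite Matrix Inequalities}\label{sec:psd}

Write $A\preceq B$ if $B-A$ is PSD. Given PSD matrices $A^1,\dots,A^n,T$ of the same order, real symmetric or Hermitian, consider
\begin{equation}\label{psd}
\sum_{j=1}^nA^jx_j\preceq T,\qquad\bx\in\cC.
\end{equation}
Put $A(D):=\sum_{i\in D}A^i$. We find small spanning sets by maximizing a determinant. For matrices of rank one, this is a known construction~\cite{MO18,BMV23} of volumetric spanners~\cite{HKM13}. The version below allows any rank.

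\begin{lemma}\label{l:span}
Let $A^k$, $k\in S$, be finitely many PSD matrices of order $d\ge1$. There is a set $D\subseteq S$ with $|D|\le2d-1$ such that $A^k\preceq A(D)$ for all $k\in S$.
\end{lemma}
\begin{proof}
We may assume $|S|\ge2d$. Fix $\epsilon>0$, and choose $D\subseteq S$ of size $2d-1$ maximizing $\det(\epsilon\bI+A(D))$. For $k\in S\setminus D$, put $M:=\epsilon\bI+A(D)+A^k$. The $2d$ PSD matrices $B^i:=M^{-1/2}A^iM^{-1/2}$, $i\in D\cup\{k\}$, satisfy $\sum_iB^i\preceq\bI$. So their eigenvalues lie in $[0,1]$, and one of them, say $B^i$, has trace at most $1/2$. Then
\[
1-\lambda_{\max}(B^k)\ge\det(\bI-B^k)\ge\det(\bI-B^i)\ge1-\Tr B^i\ge\tfrac12,
\]
where the second inequality holds because $\det(M-A^k)\ge\det(M-A^i)$ by the choice of $D$. Thus $2A^k\preceq M$, that is, $A^k\preceq\epsilon\bI+A(D)$. The latter is trivial for $k\in D$. Some set $D$ is chosen for arbitrarily small $\epsilon$, and this set is as required.
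\end{proof}

\begin{theorem}\label{t:psd}
For the inequality~\eqref{psd} with $d:=\rank(T)\ge1$, we have $|\cX|\le\Phi_{2d-1}(n-1)\,nm\le n^{2d}m$.
\end{theorem}
\begin{proof}
Let $\cW$ consist of the inequalities $\sum_j(\bu^*A^j\bu)x_j\le\bu^*T\bu$, over all vectors $\bu$. Then $D$ spans $k$ exactly when $A^k\preceq A(D)$. If $k$ is in the support of a feasible vector, then $0\preceq A^k\preceq T$, so $A^k$ vanishes on $\ker T$. These matrices are therefore PSD operators on the $d$-dimensional space $(\ker T)^\perp$. By Lemma~\ref{l:span}, we may apply Lemma~\ref{l:code} with $s=2d-1$.
\end{proof}

By~\eqref{compare}, this implies (B4). If $T=0$, the same argument with $s=0$ gives $|\cX|\le nm$.

\section{Some Open Questions}

\begin{itemize}
\item[(O1)] Elbassioni~\cite{E24} asks for a bound for polynomial inequalities that is polynomial in $n$, $|\cH|$, $m$ and the degree, and independent of $t$ and $R$. Theorem~\ref{t:poly}(ii) removes the degree. Can $t$ be removed as well?
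\item[(O2)] He also asks whether the conic bounds can be made polynomial in $d$. Lemma~\ref{l:code} alone cannot give this, since a spanning set may need $d$ indices.
\item[(O3)] What is the least constant $\alpha$ for which $|\cX|\le K^{(\alpha+o(1))\log m}$ holds for supermodular inequalities, uniformly in $n$? Theorem~\ref{t:super} and Proposition~\ref{p:example} place it between $1/3$ and $1$.
\end{itemize}

\begin{thebibliography}{BEGKM02}

\bibitem[BEGK03]{BEGK03}
E.~Boros, K.~Elbassioni, V.~Gurvich, and L.~Khachiyan.
An inequality for polymatroid functions and its applications.
\emph{Discrete Appl. Math.}, 131:255--281, 2003.

\bibitem[BEGKM02]{BEGKM02}
E.~Boros, K.~Elbassioni, V.~Gurvich, L.~Khachiyan, and K.~Makino.
Dual-bounded generating problems: All minimal integer solutions for a monotone system of linear inequalities.
\emph{SIAM J. Comput.}, 31(5):1624--1643, 2002.

\bibitem[BGKM01]{BGKM01}
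E.~Boros, V.~Gurvich, L.~Khachiyan, and K.~Makino.
Dual-bounded generating problems: Partial and multiple transversals of a hypergraph.
\emph{SIAM J. Comput.}, 30(6):2036--2050, 2001.

\bibitem[BGKM04]{BGKM04}
E.~Boros, V.~Gurvich, L.~Khachiyan, and K.~Makino.
Dual-bounded generating problems: Weighted transversals of a hypergraph.
\emph{Discrete Appl. Math.}, 142:1--15, 2004.

\bibitem[BMV23]{BMV23}
A.~Bhaskara, S.~Mahabadi, and A.~Vakilian.
Tight bounds for volumetric spanners and applications.
arXiv:2310.00175, 2023.

\bibitem[Cra87]{C87}
Y.~Crama.
Dualization of regular Boolean functions.
\emph{Discrete Appl. Math.}, 16(1):79--85, 1987.

\bibitem[Elb24]{E24}
K.~Elbassioni.
Dual bounded generation: Polynomial, second-order cone and positive semidefinite matrix inequalities.
arXiv:2407.02201, 2024.

\bibitem[FK96]{FK96}
M.~L. Fredman and L.~Khachiyan.
On the complexity of dualization of monotone disjunctive normal forms.
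\emph{J. Algorithms}, 21:618--628, 1996.

\bibitem[HKM13]{HKM13}
E.~Hazan, Z.~Karnin, and R.~Meka.
Volumetric spanners: An efficient exploration basis for learning.
arXiv:1312.6214, 2013.

\bibitem[Lit88]{L88}
N.~Littlestone.
Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm.
\emph{Machine Learning}, 2:285--318, 1988.

\bibitem[Lub66]{L66}
D.~Lubell.
A short proof of Sperner's lemma.
\emph{J. Combin. Theory}, 1:299, 1966.

\bibitem[MO18]{MO18}
A.~Mikhalev and I.~V. Oseledets.
Rectangular maximum-volume submatrices and their applications.
\emph{Linear Algebra Appl.}, 538:187--211, 2018. arXiv:1502.07838.

\end{thebibliography}

\appendix
\section{Omitted Proof}

\begin{proof}[Proof of Proposition~\ref{p:example}]
Split $n=k^2$ binary variables into blocks $V_1,\dots,V_k$ of size $k$. Take $t=0$ and
\[
f(\bx):=\prod_{i=1}^k\max\Big\{0,\ \sum_{j\in V_i}x_j-(k-2)\Big\}.
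\]
Each factor is a non-negative, non-decreasing convex function of its block sum. The increase of $f$ on raising $x_j$ is the increase of one factor times the remaining factors, so it is non-negative and monotone in the other variables. Hence $f$ is monotone and supermodular.

Clearly $R=2^k$. The maximal feasible vectors have exactly two zeros, both in the same block, so $m=k\binom k2$. The minimal infeasible vectors have exactly one zero in each block, so $|\cX|=k^k$. Finally, $f$ is integer-valued and equals $1$ on these vectors, so $\tau=1$.
\end{proof}

\end{document}
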